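\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Leb}{\operatorname{Leb}}
\numberwithin{equation}{section}

\begin{document}
\title{Shortest Routes and the Busiest Road in the Poissonian City}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the roads of a large convex city $nK$ be the lines of a stationary isotropic Poisson line process, and let all pairs of points exchange traffic at the same rate. How heavily is a typical road used, and how heavily the busiest? Earlier work treated the first question for traffic following ``near-geodesics'', which are explicit substitutes for shortest routes. We answer both questions for true shortest routes. The flow through a point of a road, divided by $n^3$, has a limit law. We calculate its mean, show that its tail has an exact exponential rate, and deduce convergence of the empirical distribution of flow over the city. The largest flow is asymptotic to $\Lambda_*(\operatorname{diam}K)^3n^3\log n$, where the universal constant $\Lambda_*\in(0,\tfrac14]$ is the value of a deterministic variational problem for finite sets of lines.
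\end{abstract}

\section{Introduction}\label{sec:intro}
How congested does a random road network become when everybody takes the shortest route? The load on an edge under such routing, known as its betweenness, has been studied in street maps \cite{KBBG} and by approximations for dense spatial networks \cite{VB}. Rigorous work includes that of Hirsch, Jahnel, Keeler and Patterson \cite{HJKP} on traffic densities under navigation rules, and that of Bal\'azs, Bhattacharjee, Das and Harper \cite{BBDH}, who find a power-law tail for traffic along the geodesics of exponential last passage percolation.

Aldous and Kendall \cite{AK} showed that Poisson lines make a very efficient network, with routes whose mean length exceeds Euclidean distance by only a logarithmic amount. Their routes are ``near-geodesics'': one deletes the lines separating source from destination, and follows the boundary of the resulting cell. Answering a question of Aldous, Kendall \cite{K11} proved that near-geodesic flow at the centre of a disc of radius $n$ has mean asymptotic to $2n^3$ and a non-degenerate scaling limit. In \cite{K14} he represented this limit by means of two ``seminal curves'', and Gameros Leal \cite{GL} studied the mean flow at other locations. These results depend on the explicit description of near-geodesics. True geodesics solve a global optimization problem, and may run along the separating lines which near-geodesics ignore. Their mean excess length is also logarithmic \cite{K11}, but we know of no earlier limit theorem for their flow, nor of any for the maximum flow under either kind of routing.

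Our model is as follows. The Poisson line process $\Pi$ has intensity $\mu=\half\dd r\dd\theta$, where $r$ is signed distance from the origin and $\theta\in[0,\pi)$ is direction. The city is $nK$, where $K$ is a compact convex set with non-empty interior and diameter $d$. A point may use as its \emph{access point} any point on the boundary of a cell containing it, or any point of the network within distance $n^{1/5}$. The \emph{route} of an unordered pair of points is a shortest network path between their access points; it may leave the city. Access points are chosen, and ties broken, by any measurable rule, which may depend on $n$, the pair and the entire network. This includes the access convention of \cite{K11}. The flow at a network point $z$ is
\[
T_n(z)\;=\;\half\Leb_4\{(x,x')\in(nK)^2:\ \text{the route of $\{x,x'\}$ contains }z\}.
\]
We only consider flow at points which are not \emph{junctions}, that is, which lie on just one line.

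Suppose that a road passes through $nz$, and reaches the city boundary at distances $ns$ and $ns'$ on either side. We show that $T_n(nz)/n^3$ converges in distribution and in all moments to a variable $F(s,s')$ (Theorem \ref{thm:limit}), and that
\[
\E F(s,s')=ss'(s+s'),\qquad \lim_{r\to\infty}\frac1r\log\P[F(s,s')>r]=-\frac1{\Lambda(s,s')}
\]
(Theorems \ref{thm:mean} and \ref{thm:tail}). Here $\Lambda(s,s')$ is given by the variational problem \eqref{eq:Lambda}. The empirical distribution of flow over a single large city converges to a mixture of these laws (Corollary \ref{cor:empirical}). Our main result, Theorem \ref{thm:max}, is that
\[
\frac{\max_{z\in nK}T_n(z)}{n^3\log n}\;\longrightarrow\;\Lambda_*d^3\quad\text{in probability},\qquad \Lambda_*=\sup_{0<s<1}\Lambda(s,1-s).
\]
Thus to leading order the worst congestion depends on the shape of the city only through its diameter, and does not depend on the access rule.

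The method is to confine routes between special geodesics, which we call fences. A fence is certified to be a geodesic by the presence of finitely many lines and the absence of lines from an explicit set of finite measure. Two fences through a point force all routes between them through that point. The constant $\Lambda$ measures how much traffic can be trapped in this way per unit measure of absent lines. Ordering of geodesics by planarity is a standard device (see for example \cite{BBDH}), and the passage from empty regions to a maximum follows the pattern familiar from maximal spacings \cite{Janson}.

Section \ref{sec:sep} contains the deterministic geometry, and Section \ref{sec:fences} constructs fences. Section \ref{sec:limitflow} defines $F$ and $\Lambda$. Sections \ref{sec:typical} and \ref{sec:busiest} treat typical roads and the busiest road, and Section \ref{sec:conclusion} lists some open questions. Throughout we use the Mecke formula
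$\E\sum_{\ell\in\Pi}g(\ell,\Pi)=\int\E g(\ell,\Pi\cup\{\ell\})\,\mu(\mathrm d\ell)$
and its version for several distinct lines, both valid for any Poisson process \cite[Chapter 4]{LP}. In particular, conditioning on the presence of a line means adding it. Positive constants $C,c$ may change from line to line and may depend on $K$.

\section{Separation and true geodesics}\label{sec:sep}
An \emph{arrangement} is a family of at least two lines, no two parallel, of which only finitely many meet any bounded set. A \emph{geodesic} is a shortest path in their union. It \emph{uses} a line if it contains a non-trivial segment of that line. Points have coordinates $(t,y)$, and $\ell^*$ denotes the $t$-axis. We need two elementary facts.
\begin{itemize}
\item[(G1)] A geodesic meets each line of the arrangement in a connected set. It therefore stays in any closed half-plane which contains its ends and is bounded by such a line.
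\item[(G2)] Suppose that the graph of $f:[t_1,t_2]\to\mathbb R$ is the unique geodesic between its ends. A geodesic which stays in the strip $t_1\le t\le t_2$, and whose ends lie on or above $f$, has no point below $f$. The same holds with above and below exchanged.
\end{itemize}
The first holds because segments are the unique shortest paths in the plane. If the second failed, an excursion below $f$ could be substituted for a piece of $f$.

Our first lemma identifies lines which a geodesic cannot use. Related reductions occur in computational geometry, for parallel lines \cite{EH}, for two pencils \cite{Hart,KV}, and for general arrangements \cite{Likhtarov}. We give a full proof of the statement required here.

\begin{lem}\label{lem:cone}
Let $x\ne x'$ be points on an arrangement $\omega$. Let $h_1,\dots,h_m$ be affine functions whose zero sets are lines of $\omega$, and suppose that either
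\[
\text{(a) }\ h_i(x)\ge0\text{ and }h_i(x')\ge0\text{ for all }i,\qquad\text{or}\qquad\text{(b) }\ h_i(x)\le0\le h_i(x')\text{ for all }i.
\]
If a further line $\ell\in\omega$ is the zero set of a non-negative linear combination of the $h_i$, then no geodesic from $x$ to $x'$ uses $\ell$.
\end{lem}
\begin{proof}
We may suppose that all the coefficients are positive. In case (a), every $h_i$ is non-negative on the geodesic by (G1). So the geodesic can meet $\ell$ only where $h_1=0$, which is a single point.

Consider case (b). If some $h_i$ vanishes at both $x$ and $x'$ then the geodesic is a segment of that line. Otherwise normalize so that $h_i(x')-h_i(x)=1$. Let $\Delta$ be the convex hull of the $h_i$, so that $\ell=\{h_0=0\}$ for some $h_0\in\Delta$. Both endpoints lie on $\omega'=\omega\setminus\{\ell\}$, because every $h_i$ vanishes at an endpoint at which $h_0$ does. Let $D'$ be their distance in $\omega'$. For $h\in\Delta$, let $D(h)\le D'$ be their distance after $\{h=0\}$ is added to $\omega'$. By compactness of paths of bounded length, $D$ is lower semicontinuous and attains its minimum.

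Suppose that a geodesic in $\omega$ uses $\ell$. Then there is a minimizer $h$ of $D$ whose line is not in $\omega'$ and is used by a geodesic $\gamma$ of $\omega'\cup\{h=0\}$. Indeed any minimizer will do if $\min D<D'$, and otherwise $h_0$ will do. Since $h$ is none of the $h_i$, it is the midpoint of a non-trivial segment in $\Delta$. By the normalization, distinct elements of $\Delta$ have distinct zero sets. Hence we can move the line of $h$ in both senses within $\Delta$, either by translation or by rotation about one of its points. We show that some such motion shortens $\gamma$, which is a contradiction.

Let $\gamma$ run along $\{h=0\}$ from $u$ to $v$. If $h(x)=0$ then $u=x$ and $v\neq x'$. The motion is then a rotation about $x$, because all elements of $\Delta$ are non-positive at $x$. Moving $v$ forward along the next segment shortens $\gamma$, by the triangle inequality. The case $h(x')=0$ is symmetric.

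In the remaining case $\gamma$ arrives at $u$ from $\{h<0\}$, in direction $\alpha$ say, and leaves $v$ into $\{h>0\}$ in direction $\beta$. Let $\theta$ be the direction of $v-u$. After a reflection if necessary, $\theta-\alpha$ and $\theta-\beta$ both lie in $(0,\pi)$. Put
\[
P=\tan\frac{\theta-\alpha}2,\qquad Q=\tan\frac{\theta-\beta}2 .
\]
These are positive, and they are different because $\omega'$ has no parallel lines. As the line moves, let $u$ and $v$ slide along the two adjacent lines. Under translation the length changes at the non-zero rate $\pm(P-Q)$. Under rotation, let $\xi<\eta$ be the signed positions of $u$ and $v$ on the moving line, measured from the centre of rotation. Up to an additive constant the length is
\[
L(\theta)=\eta\,(1-\cos(\theta-\beta))-\xi\,(1-\cos(\theta-\alpha))
=\eta\sin(\theta-\beta)\,Q-\xi\sin(\theta-\alpha)\,P .
\]
The factors $\eta\sin(\theta-\beta)$ and $\xi\sin(\theta-\alpha)$ are constant, being signed distances from the centre to fixed lines. Consequently
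\[
L'=\eta Q-\xi P,\qquad L''=\eta Q^2-\xi P^2 .
\]
If $L'=0$ then $\xi$ and $\eta$ are non-zero and of the same sign, so $L''=(\xi P)^2(1/\eta-1/\xi)<0$. Thus $L$ has no local minimum.
\end{proof}

It follows that a few lines close to a road restrict the journeys which can use it.

\begin{defn}
Let $w,\theta>0$. A family of lines is \emph{$(w,\theta)$-guarded} at the origin if, for every open unit lattice square in $[-11,11]^2$, it contains a line $y=\theta(aw+\sigma t)$ with $(a,\sigma)$ in that square. Guarding at other points of $\ell^*$ is defined by translation.
\end{defn}

\begin{lem}\label{lem:guard}
Let an arrangement contain $\ell^*$ and be $(w,\theta)$-guarded at the origin. Suppose that a geodesic uses $\ell^*$ and contains a point $o=(t_o,0)$ with $|t_o|\le w/6$. If neither of its ends lies in the box $\{|t|<w,\ |y|\le7\theta w\}$, then one end lies in each of the two wings $\{\pm t\ge w,\ |y|\le7\theta|t|\}$.
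\end{lem}
\begin{proof}
We use only (G1) and Lemma \ref{lem:cone}, whose hypotheses are affine invariant, so we may choose affine coordinates in which $w=\theta=1$. Let $B=\{|y|\le2+5|t|\}$, and suppose that one end $x$ lies above $B$. The two guard lines with $1<a<2$ and $4<|\sigma|<5$ pass above $o$ and below $x$. By (G1) the other end $x'=(t',y')$ lies below both, so that $y'<2-4|t'|$. Since $x'$ is outside the box, this gives $y'<-1-|t'|$. Hence the four guard lines with $|a|,|\sigma|<1$ all pass below $x$ and above $x'$. Their parameters have $(0,0)$ in their convex hull, so Lemma \ref{lem:cone}(b) forbids the use of $\ell^*$.

By symmetry, both ends lie in $B$, and hence in the wings. If both had $t\ge1$, then the guard line with $-3<a<-2$ and $10<\sigma<11$ would separate them from $o$, contrary to (G1). Similarly they cannot both have $t\le-1$.
\end{proof}

\section{Frames and fences}\label{sec:fences}
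Identify the line $y=a+\sigma t$ with the point $(a,\sigma)$ of the \emph{dual plane}, and put $\nu=\half\dd a\dd\sigma$. The lines through a given point form a straight line in the dual plane. A \emph{configuration} is a locally finite subset of the dual plane in which no two lines are parallel and no three are concurrent. The Poisson process $\Pi_\infty$ of intensity $\nu$ is almost surely a configuration, and is the improper line process of \cite{K11,K14}.

Write $S_\eps(t,y)=(t,\eps y)$. If $f$ is a polygonal function on $[t_1,t_2]$ then the image of its graph under $S_\eps$ has length
\begin{equation}\label{eq:action}
t_2-t_1+\eps^2A(f)+O(\eps^4),\qquad\text{where }A(f)=\half\int_{t_1}^{t_2}f'(t)^2\dd t .
\end{equation}
We call $A(f)$ the \emph{action}, and identify functions with their graphs.

\begin{defn}
A \emph{frame} of a configuration $\omega$ is a closed convex quadrilateral $Q$ in the dual plane with vertices in $\omega$. Its diagonals correspond to two junctions $x_1,x_2$ with abscissae $t_1<t_2$. Consider the graphs over $[t_1,t_2]$ which join $x_1$ to $x_2$ along lines of $\omega\cap Q$. If just one of them has least action, it is the \emph{fence} $f$ of the frame. The diagonals cut $Q$ into four closed triangles $Q_1,\dots,Q_4$, and the \emph{hole} of the fence is
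\[
H(f)\;=\;Q\setminus\bigcup_{i=1}^4\operatorname{conv}(\omega\cap Q_i).
\]
The fence is \emph{$\eps$-stable} if $S_\eps f$ is the unique geodesic between its ends in $S_\eps(\omega\cap Q)$.
\end{defn}

A fence is always understood to come with its frame. The diagonals cross at the line $x_1x_2$, so one frame line leaves $x_1$ above this line and one reaches $x_2$ from above it. Together they supply at least one competing graph. The hole has positive finite measure and contains no line of $\omega$. By \eqref{eq:action}, and because there are finitely many simple paths to compare, every fence is $\eps$-stable for all small $\eps$. Fences are preserved by horizontal translation and by rescaling either axis. They are also preserved by translations of the dual plane, which change the action only by terms depending on the endpoints.

Two of the four convex hulls describe the near-geodesics from $x_1$ to $x_2$, and are counterparts of the envelopes used in \cite{K14}. The other two take account of separating lines.

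\begin{lem}\label{lem:cert}
Let $f$ be an $\eps$-stable fence of $\omega$, with frame $Q$. Let $\omega'$ be any arrangement which contains $\omega\cap Q$ and has no line in $H(f)$. Then $S_\eps f$ is the unique geodesic between its ends in $S_\eps\omega'$.
\end{lem}
\begin{proof}
It suffices to check that Lemma \ref{lem:cone} excludes each line of $\omega'$ outside $\omega\cap Q$; its hypotheses are unaffected by $S_\eps$. Let $y=p(t)$ be the line $x_1x_2$, and let $e_1,e_2$ be the affine functions of $t$ with $e_i(t_j)=\delta_{ij}$. A non-vertical line is the zero set of
\[
h=c_1e_1+c_2e_2+p(t)-y,\qquad c_i=h(x_i).
\]
In the dual coordinates $(c_1,c_2)$ the frame has one vertex on each half-axis.

Fix a closed quadrant, with signs $(\iota_1,\iota_2)$ and triangle $Q_i$. Take the functions $h$ of the lines of $\omega\cap Q_i$, and the functions $-h$ of the other two vertices of the frame. All these have the weak signs $\iota_1,\iota_2$ at $x_1,x_2$. Up to a common change of sign, they therefore satisfy (a) or (b) of Lemma \ref{lem:cone}. Adding the functions of opposite vertices shows that the cone they generate contains $\iota_1e_1$ and $\iota_2e_2$. Hence this cone accounts for every line in $\operatorname{conv}(\omega\cap Q_i)$, every line of the quadrant outside $Q_i$, and every vertical line $c_1e_1+c_2e_2=0$ with these signs. The four quadrants together account for every line outside $H(f)$.
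\end{proof}

Applying the lemma to the finitely many lines in two frames, and using (G2), we obtain the following.
\begin{itemize}
\item[(G3)] If two fences of a configuration satisfy $f\le g$ at two abscissae, then $f\le g$ between these abscissae.
\end{itemize}
Steep lines allow us to place fences wherever we wish.

\begin{lem}\label{lem:place}
Let $t<t'$, $\rho>0$ and $M(t'-t)>|y-y'|+4\rho$. Suppose that $\omega$ contains lines $\ell_1^\pm$ with heights in $y\pm(\rho,2\rho)$ at $t$ and slopes in $\pm(M,2M)$, and lines $\ell_2^\pm$ with heights in $y'\pm(\rho,2\rho)$ at $t'$ and slopes in $\mp(M,2M)$. Then these four lines are the vertices of a frame. Its fence $f$, if there is one, is defined on $[t-\rho/(2M),t'+\rho/(2M)]$, has $|f'|\le2M$, and satisfies
\[
|f(t+r)-y|<7\rho,\qquad|f(t'+r)-y'|<7\rho\qquad\text{for }|r|\le\rho/(2M).
\]
Each of the four sets of permitted lines has $\nu$-measure $\rho M/2$.
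\end{lem}
\begin{proof}
The lines $\ell_1^\pm$ cross at a point $x_1$ whose height is within $2\rho$ of $y$, and which lies to the left of $t$ by between $\rho/(2M)$ and $2\rho/M$. The lines $\ell_2^\pm$ cross at a corresponding point $x_2$ to the right of $t'$. The slope of $x_1x_2$ lies in $(-M,M)$, so the dual segments $\ell_1^-\ell_1^+$ and $\ell_2^-\ell_2^+$ cross. All lines in the resulting frame have slopes in $(-2M,2M)$, and $2\rho+2M(2\rho/M+\rho/(2M))=7\rho$.
\end{proof}

For the maximum flow we must control order $n$ roads at once, with $\eps^2$ close to $1/n$. The power of $\eps$ in the next estimate is therefore essential. The proof adapts the isolation argument of Mulmuley, Vazirani and Vazirani \cite{MVV}.

\begin{lem}\label{lem:isolate}
Let $k\ge1$ and $0<\eps\le\half$. Let $\omega$ be a Poisson process on $[-R,R]^2$ with intensity at most $k\nu$, possibly with $\ell^*$ added. With probability at least $1-C_Rk^{10}\eps^2\log(1/\eps)$, every frame with $t_1,t_2\in[-R,R]$ has an $\eps$-stable fence. In particular, almost surely every frame of $\Pi_\infty$ and of $\Pi_\infty\cup\{\ell^*\}$ has a fence.
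\end{lem}
\begin{proof}
Put $\delta=C_1\eps^2$, with $C_1$ large depending on $R$. Given a frame, consider a path from $x_1$ to $x_2$ in $\omega\cap Q$ whose image under $S_\eps$ is a geodesic. By \eqref{eq:action} its total leftward travel is at most $\delta$. If it travels leftward at all, then some line has two junctions whose abscissae differ by at most $\delta$. Some Poisson line then passes within vertical distance $2R\delta$ of the junction of two other lines. By the Mecke formula this has probability at most $C_Rk^3\delta$.

Call a competing graph \emph{taut} if it meets each line of $\omega\cap Q$ in a connected set. Graphs of least action are taut, by Jensen's inequality. Outside the event just estimated, every path of the preceding paragraph is a taut graph with action within $\delta$ of the minimum. So it remains to bound the probability that some frame has two taut graphs with actions within $\delta$ of the minimum.

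Designate the frame line of greater slope at $x_1$ as initial, and that at $x_2$ as final. The \emph{itinerary} of a taut graph lists its lines in order, with the initial and final lines adjoined if it does not begin or end along them. No line is repeated. For the itinerary $(a_0,\sigma_0),\dots,(a_q,\sigma_q)$, summation by parts gives
\[
A=\half(\sigma_q^2t_2-\sigma_0^2t_1)+\Sigma,\qquad \Sigma=\half\sum_{j=1}^q(a_j-a_{j-1})(\sigma_j+\sigma_{j-1}).
\]
The first term depends only on the frame. The coefficient of $a_j$ in $\Sigma$ is $\half(\sigma_{j-1}-\sigma_{j+1})$ for $0<j<q$, and that of $a_0$ is $-\half(\sigma_0+\sigma_1)$.

For two different itineraries, the last line of their common beginning differs from the first line of their common ending. One of these two lines is not $\ell^*$. The cases are symmetric, so suppose it is the former, and call it $\ell$. It has the same predecessor, if any, in both itineraries, and different successors $m,m'$.

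Fix the slope of $\ell$ and all the other lines, $N$ in number, and vary the intercept of $\ell$. The values at which $\ell$ passes through a junction divide its range into at most $N^2$ intervals. On each interval the frames, the lines in them, and the itineraries of taut graphs remain the same. Fix an interval, the four frame lines, the predecessor, and $m,m'$. The least value of $\Sigma$ among itineraries in which $\ell$ has this predecessor and successor $m$ is an affine function of the intercept. The same is true for $m'$, and the two gradients differ by $\half|\sigma_m-\sigma_{m'}|$. So these two values are within $\delta$ of each other on a set of length at most $\min\{2R,4\delta/|\sigma_m-\sigma_{m'}|\}$.

One successor, say $m$, is not $\ell^*$. Apply the Mecke formula to $\ell$ and $m$. There are at most $CN^8$ choices of the interval and the other labels, and $\E N^8\le C_Rk^8$. The probability in question is therefore at most
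\[
C_Rk^{10}\int_{-2R}^{2R}\min\{1,\delta/|\sigma|\}\dd\sigma\;\le\;C_Rk^{10}\eps^2\log(1/\eps).
\]
The last assertion follows by letting $\eps\to0$ and then $R\to\infty$.
\end{proof}

\section{The limiting flow}\label{sec:limitflow}
In this section configurations contain $\ell^*$ and no other line through the origin, unless stated otherwise. A \emph{pair} consists of points $(-u,y)$ and $(v,y')$ with $u,v>0$. A fence $f$ lies \emph{below} the pair if $[-u,v]$ is in the interior of its domain, $f(-u)<y$ and $f(v)<y'$. Lying \emph{above} is defined in the same way.

\begin{defn}
A family $\cF$ of fences through the origin \emph{traps} a pair if one member lies below the pair and one lies above it. Let $V_{s,s'}(\cF)$ be the $4$-volume of the trapped pairs with $u<s$ and $v<s'$, and let $H(\cF)=\bigcup_{f\in\cF}H(f)$. The \emph{limiting flow} $F(s,s')$ is the value of $V_{s,s'}$ for the family of all fences of $\Pi_\infty\cup\{\ell^*\}$ through the origin. Finally, put
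\begin{equation}\label{eq:Lambda}
\Lambda(s,s')\;=\;\sup\frac{V_{s,s'}(\cF)}{\nu(H(\cF))},\qquad\Lambda_*\;=\;\sup_{0<s<1}\Lambda(s,1-s).
\end{equation}
The first supremum is over finite configurations and non-empty families of their fences through the origin.
\end{defn}

Let $F^R(s,s')$ be the flow calculated from the lines in $[-R,R]^2$ alone. This square is convex, so the fences of these lines are fences of the whole configuration. Hence $F^R\uparrow F$ as $R\to\infty$. The next lemma shows that fences settle the fate of almost every pair.

\begin{lem}\label{lem:decided}
Fix $u,v>0$. Almost surely, for almost all $(y,y')$, there are fences of $\Pi_\infty\cup\{\ell^*\}$ below and above the pair whose values at $0$ have the same sign in $\{-1,0,1\}$. The pair is trapped if and only if this sign is zero.
\end{lem}
\begin{proof}
Letting $M\to\infty$ in Lemma \ref{lem:place} shows that almost surely the values $(f(-u),f(v))$, for fences with $[-u,v]$ in the interior of their domain, are dense in $\mathbb R^2$. Let $g(y,y')$ be the largest sign of $f(0)$ among fences below the pair. It is non-decreasing along each line of direction $(1,1)$, and has at most two jumps there. So for almost every pair there is $r>0$ with $g(y+r,y'+r)=g(y,y')$. Take a fence above $(y,y')$ and below $(y+r,y'+r)$. Its sign at $0$ is at most $g(y+r,y'+r)$ by definition, and at least $g(y,y')$ by (G3). This proves the first assertion, and the second follows from (G3).
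\end{proof}

\begin{thm}\label{thm:mean}
For $s,s'>0$,
\[
\E F(s,s')=ss'(s+s')\qquad\text{and}\qquad0<\Lambda(s,s')\le ss'(s+s').
\]
Moreover $\Lambda$ is homogeneous of degree three, so $0<\Lambda_*\le\frac14$ and $\Lambda(s,s')\le\Lambda_*(s+s')^3$.
\end{thm}
\begin{proof}
For fixed $u,v$, parametrize a pair by the line $p$ through its two points. Then
\begin{equation}\label{eq:jac}
\mathrm dy\dd y'=2(u+v)\,\nu(\mathrm dp),\qquad\int_0^s\!\int_0^{s'}2(u+v)\dd v\dd u=ss'(s+s').
\end{equation}
To find the mean it therefore suffices to show that the set of trapped $p$ has mean $\nu$-measure $1$. We use mass transport.

For $0<\rho<1$ choose a fence $f_{p,\rho}$ within $7\rho$ of $p$ at $-u$ and $v$, by a rule which commutes with translations of the dual plane. For example, translate $p$ to $0$, apply Lemma \ref{lem:place} with the least integer $M$ that works and the least steep permitted lines, and translate back. In the unconditioned process $\Pi_\infty$, the fence $f_{0,\rho}$ almost surely runs along exactly one line at $t=0$. The Mecke formula, followed by translation of that line to $\ell^*$, gives
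\begin{equation}\label{eq:transport}
\int\P\bigl[f_{p,\rho}(0)=0\text{ in }\Pi_\infty\cup\{\ell^*\}\bigr]\,\nu(\mathrm dp)\;=\;1 .
\end{equation}
By Lemma \ref{lem:decided} and (G3), for almost every $p$ the integrand tends to the probability that $p$ is trapped as $\rho\to0$.

To dominate the integrand, put $Y=\max\{|p(-u)|,|p(v)|\}$, $w=\min\{u,v\}$ and $\theta=Y/(14(u+v))$. Suppose that $f_{p,\rho}(0)=0$ and that $\Pi_\infty$ is $(w,\theta)$-guarded at the origin. By Lemma \ref{lem:cert}, the fence becomes a geodesic when $S_\eps$, with $\eps$ small, is applied to the guard lines and the lines in its frame. Applying Lemma \ref{lem:guard} to its portion over $[-u,v]$ gives $Y\le Y/2+7$. Thus for $Y>14$ the integrand is at most the probability that guarding fails, which is at most $C\exp(-\theta^2w/2)$. This is integrable in $p$, so we may pass to the limit in \eqref{eq:transport}.

Since $\E F>0$, some $F^R$ is positive with positive probability, and so $\Lambda>0$. For the upper bound, let $\cF$ be a family of fences of a finite configuration $\omega$. Suppose that it traps a pair whose line $p$ is outside $H(\cF)$ and is parallel to no line of $\omega$. By Lemma \ref{lem:cert}, the fences give unique geodesics in $S_\eps(\omega\cup\{p\})$ for small $\eps$. The segment joining the pair also gives a geodesic, so by (G2) it passes through the origin. Hence almost every trapped pair has $p\in H(\cF)$, and \eqref{eq:jac} yields $V_{s,s'}(\cF)\le ss'(s+s')\,\nu(H(\cF))$.

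Finally, the map $t\mapsto ct$ multiplies volumes of pairs by $c^2$ and $\nu$-measures by $1/c$. This proves homogeneity.
\end{proof}

\section{Flow on a typical road}\label{sec:typical}
We now consider the Euclidean network. The two lemmas of this section remain true if finitely many lines are added to $\Pi$, provided the result is an arrangement.

Let $G_n$ be the following event: for every point within distance $n$ of $nK$ and every direction, some line of $\Pi$ passes within $n^{1/5}$ of the point and within angle $1/100$ of the direction. A union bound over a grid of points and directions gives
\begin{equation}\label{eq:G}
\P[G_n^c]\le Cn^2\exp(-cn^{1/5}).
\end{equation}
On $G_n$ each point of $nK$ is enclosed by four lines bounding a quadrilateral of diameter at most $Cn^{1/5}$. So every point is within $Cn^{1/5}$ of its access points.

Given Cartesian coordinates and $1\le k\le\log n$, put
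\[
\eps=\sqrt{k/n},\qquad\Psi(t,y)=nS_\eps(t,y)=(nt,\sqrt{kn}\,y).
\]
We refer to preimages under $\Psi$ as \emph{rescaled}. The map $\Psi$ multiplies volumes of pairs by $kn^3$, and the rescaled line process has intensity
\begin{equation}\label{eq:intensity}
k\,(1+\eps^2\sigma^2)^{-3/2}\,\nu .
\end{equation}

\begin{lem}\label{lem:sandwich}
Fix $b>0$. For large $n$ the following holds on $G_n$. Let $|f'|\le1/b$, and let $\Psi f$ be the unique geodesic between its ends. Let two points of the city have rescaled coordinates $(t,y)$ and $(t',y')$, with $t'-t\ge b$ and $|y|,|y'|\le1/b$. Suppose that the domain of $f$ contains $[t-b,t'+b]$, and that $f(t)\le y-b$ and $f(t')\le y'-b$. Then their route has no point below $\Psi f$. The corresponding statement holds for $f$ above the two points.
\end{lem}
\begin{proof}
The slope of the segment joining the access points tends to zero. The event $G_n$ supplies two lines with slopes close to $\pm1$, passing near the point $10n^{1/5}$ to the left of the left access point. They bound a wedge which contains both access points. There is a similar wedge on the right. By (G1) the route overshoots its ends horizontally by at most $Cn^{1/5}$. Distances of this order tend to zero on rescaling, so (G2) applies.
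\end{proof}

A route crosses every vertical line between its ends. So if it is confined between two fences that meet at an intermediate abscissa, then it contains their meeting point. We also need to control pairs for which Lemma \ref{lem:sandwich} is not uniform.

\begin{lem}\label{lem:apriori}
Let the network contain $\Pi$ and a fixed line $\ell^*$, and take the origin in $\ell^*\cap nK$. For large $n$ and $1\le m\le n^{1/5}$ there is an event $E(m)$ with the following properties.
\begin{itemize}
\item[(i)] Its complement is a union of events of the form ``$\Pi$ has no line in a given set'', whose probabilities sum to at most $Ce^{-m/4}$.
\item[(ii)] On $E(m)\cap G_n$ we have $T_n(o)\le Cmn^3$ for every non-junction $o\in\ell^*\cap nK$.
\item[(iii)] Fix $\eta\in(0,1)$, and let $n$ be large depending on $\eta$. On $E(m)\cap G_n$, for every such $o$, all pairs routed through $o$ except for a set of volume $C\sqrt\eta\,mn^3$ have one point on each side of $o$, at horizontal distances at least $\eta n$ and with $|y|,|y'|\le C_\eta\sqrt{mn}$.
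\end{itemize}
The constants do not depend on $\ell^*$.
\end{lem}
\begin{proof}
For each $j\ge0$ with $w_j=2^{-j}dn\ge n^{2/5}$, put $\theta_j=\sqrt{m(1+j)/w_j}$. These numbers tend to zero uniformly as $n\to\infty$. Let $E(m)$ be the event that, for each such $j$, the process $\Pi$ is $(w_j,\theta_j)$-guarded at every multiple of $w_j/3$ in $[-dn,dn]$. At level $j$ there are at most $C2^j$ sets which must be occupied, each of $\mu$-measure at least $m(1+j)/4$. Summing over $j$ proves (i) for $m\ge4$. For $m<4$ use $E(4)$ instead.

Given a pair routed through $o$, let $r$ be the distance from $o$ to the nearer access point. Pairs with $r\le4n^{2/5}$ have volume at most $Cn^{14/5}$. For any other pair there is a level $j$ with $2w_j<r\le4w_j$, and the route uses $\ell^*$. Apply Lemma \ref{lem:guard} at the grid point of level $j$ nearest to $o$. Its box lies within distance $2w_j$ of $o$, so the access points lie in opposite wings. Now $\theta_jw_j\ge n^{1/5}$. Hence one point of the pair lies in a rectangle centred at $o$ with sides $Cw_j$ and $C\theta_jw_j$, and the other in one with sides $Cn$ and $C\theta_jn$. The volume of such pairs is at most
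\[
C\theta_j^2w_j^2n^2\;\le\;Cm(1+j)2^{-j}n^3 .
\]
Summing over all $j$ gives (ii). The levels with $w_j<2\eta n$ contribute at most $C\sqrt\eta\,mn^3$, and the pairs at the remaining levels are as described in (iii).
\end{proof}

\begin{thm}\label{thm:limit}
Let $z$ be an interior point of $K$, and let $\ell$ be a line through $z$. Suppose that $z$ divides $\ell\cap K$ into segments of lengths $s$ and $s'$. In the network $\Pi\cup\{n\ell\}$, the variable $T_n(nz)/n^3$ converges to $F(s,s')$ in distribution, and all its moments converge.
\end{thm}
\begin{proof}
Take $z$ as origin, $\ell=\ell^*$ and $k=1$. By \eqref{eq:intensity} we may realize the rescaled process as a thinning of $\Pi_\infty$. In any bounded part of the dual plane, the probability that a line is deleted tends to zero. We prove convergence in probability under this coupling.

For almost every pair, Lemma \ref{lem:decided} almost surely supplies fences below and above it with the same sign at $0$. With probability tending to one, both are $\eps$-stable, no line in their frames is deleted, and $G_n$ holds. Lemmas \ref{lem:cert} and \ref{lem:sandwich} then show that the route contains the origin exactly when the sign is zero, which is to say when the pair is trapped. Also, for almost every pair, its image under $\Psi$ eventually lies in the city if $u<s$ and $v<s'$, and eventually fails to do so otherwise.

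By bounded convergence, the contribution to $T_n(nz)/n^3$ from pairs with $u,v\ge\eta$ and $|y|,|y'|\le L$ converges in $L^1$ to their contribution to $F(s,s')$. The latter increases to the finite variable $F(s,s')$ as $\eta\downarrow0$ and $L\uparrow\infty$. The contribution to $T_n(nz)/n^3$ from the other pairs is small in probability by Lemma \ref{lem:apriori}(iii): choose first $m$ large, then $\eta$ small, and then $L$ large. This proves convergence.

Finally, \eqref{eq:G}, Lemma \ref{lem:apriori}(i) and (ii), and the trivial bound $T_n\le Cn^4$ show that every moment of $T_n(nz)/n^3$ is bounded in $n$. Hence the moments converge.
\end{proof}

At the centre of a disc of radius $n$ the mean flow is thus asymptotic to $2n^3$, as Kendall found for near-geodesics. The limit laws can also be observed in a single realization of the city.

\begin{cor}\label{cor:empirical}
The distribution of $T_n/n^3$ under normalized length measure on the roads in $nK$ converges weakly, in probability, to the law of $F(s,s')$. Here $s,s'$ are determined by a uniform point of $K$ and a uniform direction, independent of each other and of $\Pi_\infty$.
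\end{cor}
\begin{proof}
For bounded continuous $\phi$, let $I_n$ be $n^{-2}$ times the integral of $\phi(T_n/n^3)$ along the roads in $nK$. The Mecke formula and Theorem \ref{thm:limit} give
\[
\E I_n\to I=\half\int_K\int_0^\pi\E\phi\bigl(F(s(z,\theta),s'(z,\theta))\bigr)\dd\theta\dd z .
\]
In $\E I_n^2$, pairs of points on the same line contribute $O(1/n)$. For the remainder we add two lines of different directions. In the rescaled coordinates of either one, the other is eventually outside every bounded part of the dual plane, so the proof of Theorem \ref{thm:limit} is unaffected. Each of the two scaled flows is therefore approximated in probability, as $n\to\infty$ and then $R\to\infty$, by $F^R$ calculated from its own rescaled lines. For large $n$ these two approximations involve disjoint ranges of directions, so they are independent. Thus $\E I_n^2\to I^2$ and $I_n\to I$ in $L^2$. The case $\phi=1$ supplies the normalization.
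\end{proof}

\section{Flow on the busiest road}\label{sec:busiest}
We now take $k$ large. By \eqref{eq:intensity}, a set of rescaled lines of $\nu$-measure $1$ is empty with probability about $e^{-k}$. The next two lemmas show that, at this price, the largest attainable flow is about $\Lambda kn^3$. Since $k\le\log n$, making $k$ large also makes $n$ large and $\eps$ small.

Project onto $\ell^*$ the part of $nK$ within distance $n^{2/3}$ of $\ell^*$. For $o\in\ell^*\cap nK$, let this projection extend distances $ns_o$ and $ns_o'$ to the left and right of $o$. Then $s_o+s_o'\le d$. We set $\Lambda=0$ if either argument vanishes.

\begin{lem}\label{lem:upper}
For each $\beta>0$ there are $c,k_0>0$ with the following property. Let $k_0\le k\le\log n$, and let $\ell^*$ be any line meeting $nK$. In the network $\Pi\cup\{\ell^*\}$, with probability at least $1-e^{-(1+c)k}$,
\begin{equation}\label{eq:upper}
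T_n(o)\le\bigl(\Lambda(s_o,s_o')+\beta\bigr)kn^3\qquad\text{for every non-junction }o\in\ell^*\cap nK .
\end{equation}
\end{lem}
\begin{proof}
We work in rescaled coordinates, with origin in $\ell^*\cap nK$. All the parameters chosen below depend only on $\beta$ and $K$.

\emph{Step 1: truncation.} The event $E(8k)\cap G_n$ fails with probability at most $Ce^{-2k}$. By Lemma \ref{lem:apriori}(iii) we can choose $\eta$, and then $L$, so that the following holds on this event. For every $o$, apart from rescaled volume $\beta/4$, the pairs routed through $o$ lie on opposite sides of $o$, at horizontal distances at least $\eta$ and with heights in $[-L,L]$. Call these pairs \emph{retained}.

\emph{Step 2: a grid of fences.} Let $\rho<1/32$ be a small number, to be fixed in Step 4 in terms of $\beta$, $d$ and $L$. Choose $M$ with $\rho M\ge8$ and $\eta M>2L+3$. Consider all multiples $t,t'$ of $\rho/(2M)$ in $[-d-1,d+1]$ with $t'-t\ge\eta$, and all integers $i,j$ with $16\rho|i|\le L+1$ and $16\rho|j|\le L+1$. Apply Lemma \ref{lem:place} with $y=16\rho i$ and $y'=16\rho j$. The number of sets which must be occupied is fixed, and each has mean count at least $2k$. So, except with probability $Ce^{-2k}$, we obtain fences $f^{t,t'}_{i,j}$ for all these indices. Their frames lie in a fixed square $W=[-R,R]^2$, and their ends have abscissae in $[-R,R]$.

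\emph{Step 3: the measure of the holes.} Let $H$ be the union of their holes, and put $\kappa=\beta/d^3$. Each hole is formed from five convex subsets of $W$, and each of these has perimeter at most $8R$. We can therefore fix a partition of $W$ into squares so fine that those meeting any of the boundaries always have total $\nu$-measure at most $\kappa$. Every other square which meets $H$ lies inside $H$, and is empty. There is a fixed finite number of unions of squares. By \eqref{eq:intensity}, each union of measure at least $1+\kappa$ is empty with probability at most $e^{-(1+\kappa/2)k}$. Hence $\nu(H)\le1+2\kappa$ except with probability $Ce^{-(1+\kappa/2)k}$.

\emph{Step 4: nearly all the flow is trapped.} Assume that none of the above exceptional events occurs, and that all the grid fences are $\eps$-stable. Fix $o$, with rescaled abscissa $t_o$, and let $\cF$ consist of the grid fences through $o$. Round a retained pair to the nearest grid indices $(t,t',i,j)$, so that $t<t_o<t'$, and omit the superscripts $t,t'$. By Lemma \ref{lem:place}, the fences $f_{i-1,j-1}$ and $f_{i+1,j+1}$ lie below and above the pair, with vertical margin $\rho$ and horizontal margin $\rho/(4M)$. Since the route contains $o$, Lemmas \ref{lem:cert} and \ref{lem:sandwich} give
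\[
f_{i-1,j-1}(t_o)\le0\le f_{i+1,j+1}(t_o).
\]
If both values are zero then $\cF$ traps the pair. Otherwise their signs differ. By (G3), the sign of $f_{i,j}(t_o)$ is monotone along each diagonal on which $i-j$ is constant. So the signs differ for at most four indices on each diagonal. There are at most $C(L+1)/\rho$ diagonals, and each index accounts for area $(16\rho)^2$ in the two heights. Integrating over the two abscissae, the retained pairs which are not trapped have volume at most $Cd^2(L+1)\rho$, with $C$ absolute. Fix $\rho$ so that this is at most $\beta/4$.

Now translate $o$ to the origin and apply \eqref{eq:Lambda} to the finite configuration of lines from $W$. Since $\Lambda(s_o,s_o')\le d^3/4$, we obtain
\[
\frac{T_n(o)}{kn^3}\;\le\;\frac\beta2+(1+2\kappa)\Lambda(s_o,s_o')\;\le\;\Lambda(s_o,s_o')+\beta .
\]

\emph{Step 5: unstable fences.} Let $U$ be the exceptional event of Lemma \ref{lem:isolate} for the rescaled lines in $W$. By Lemma \ref{lem:apriori}(ii) there is $c_0>0$ such that \eqref{eq:upper} holds on $E(c_0k)\cap G_n$, whether or not $U$ occurs. So we need only bound $\P[U\cap E(c_0k)^c]$. Conditioned to have no line in a given set, $\Pi$ is again Poisson, with smaller intensity. We may thus apply Lemma \ref{lem:isolate} conditionally on each of the events in Lemma \ref{lem:apriori}(i), to obtain
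\[
\P[U\cap E(c_0k)^c]\;\le\;Ce^{-c_0k/4}\,k^{11}\,\frac{\log n}n\;\le\;Ck^{12}e^{-(1+c_0/4)k}.
\]
The last step uses $(\log n)/n\le ke^{-k}$ for $1\le k\le\log n$. Adding up the exceptional probabilities proves the lemma.
\end{proof}

\begin{lem}\label{lem:lower}
Let $0<\lambda<\Lambda(s,s')$ and $b>0$. There are $c,R,k_0>0$ with the following property. Let $k_0\le k\le\log n$, and take any Cartesian coordinates in which $nK$ contains $[-ns,ns']\times[-nb,nb]$. Then there is an event $B$, determined by the rescaled lines in $[-R,R]^2$, such that $\P[B]\ge e^{-(1-c)k}$ and, almost surely on $B\cap G_n$, some point of $nK$ has flow at least $\lambda kn^3$. In the network $\Pi\cup\{\ell^*\}$ the same holds with this point equal to the origin.
\end{lem}
\begin{proof}
Vertical scaling multiplies the numerator and denominator in \eqref{eq:Lambda} by the same factor. So there is a finite configuration $\omega_0$ with a family $\cF$ of fences such that $V_{s,s'}(\cF)>\lambda$ and $\nu(H(\cF))<1$. The trapped pairs with $u<s$ and $v<s'$ form an open set. Choose a compact subset $P$ of volume greater than $\lambda$.

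Allow each line of $\omega_0$ to move in a small disc of the dual plane, the discs being disjoint. Let $o$ be the point at $t=0$ on the displaced copy of $\ell^*$. For small discs the combinatorial structure does not change, and each fence remains the unique graph of least action, with a uniform gap. The displaced fences therefore pass through $o$ and trap $P$ with a uniform margin. They are also $\eps$-stable for all $\eps$ below a fixed threshold. Their holes are formed from convex hulls of continuously moving points, so the measure of the union varies continuously. We may thus choose $c>0$ and the discs so that this measure is always at most $1-2c$, and so that the discs have total $\nu$-measure at most $c$. Choose $R$ so that $[-R,R]^2$ contains the discs.

Let $B$ be the event that each disc contains exactly one rescaled line, and that no other rescaled line lies in the resulting holes. For large $k$ the mean count in each disc is at least $1$, so the first requirement has probability at least $e^{-ck}$. Given the lines in the discs, the second has probability at least $e^{-(1-2c)k}$. On $B\cap G_n$, Lemmas \ref{lem:cert} and \ref{lem:sandwich} show that all pairs in $\Psi P$ are routed through $\Psi o$. These pairs, and the point $\Psi o$, lie in $nK$ for large $k$, and almost surely $\Psi o$ is not a junction. For the final assertion, keep $\ell^*$ fixed and omit its disc.
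\end{proof}

Holding $k$ fixed as $n\to\infty$ gives the tail of the limiting flow.

\begin{thm}\label{thm:tail}
For $s,s'>0$,
\[
\lim_{r\to\infty}\frac1r\log\P[F(s,s')>r]\;=\;-\frac1{\Lambda(s,s')}.
\]
In particular $F(s,s')$ is non-degenerate.
\end{thm}
\begin{proof}
Take $K=[-s,s']\times[-1,1]$, so that $s_o=s$ and $s_o'=s'$ at the origin. Fix $\beta>0$ and $0<\lambda<\Lambda(s,s')$. For each large $k$, let $n\to\infty$ in Lemmas \ref{lem:upper} and \ref{lem:lower}. Theorem \ref{thm:limit}, \eqref{eq:G} and the portmanteau theorem yield
\[
\P\bigl[F(s,s')>(\Lambda(s,s')+\beta)k\bigr]\;\le\;e^{-k}\;\le\;\P\bigl[F(s,s')\ge\lambda k\bigr].
\]
The result follows because $\beta$ and $\lambda$ are arbitrary.
\end{proof}

The choice $k=\log n$ gives the main result.

\begin{thm}\label{thm:max}
In the unconditioned network $\Pi$, let $M_n$ be the largest flow at a non-junction point of $nK$. Then
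\[
\frac{M_n}{n^3\log n}\;\longrightarrow\;\Lambda_*d^3\qquad\text{in probability}.
\]
\end{thm}
\begin{proof}
Take $k=\log n$. The lines meeting $nK$ have $\mu$-measure at most $Cn$, and $\Lambda(s_o,s_o')\le\Lambda_*d^3$. By the Mecke formula and Lemma \ref{lem:upper},
\[
\P\bigl[M_n>(\Lambda_*d^3+\beta)n^3\log n\bigr]\;\le\;Cn\cdot n^{-1-c}\;\to\;0 .
\]

Conversely, let $0<\lambda<\Lambda_*d^3$. By homogeneity there are $s,s'$ with $s+s'<d$ and $\Lambda(s,s')>\lambda$. For suitable coordinates and some $b>0$, the rectangle $[-s,s']\times[-b,b]$ lies in the interior of $K$. Take $R$ from Lemma \ref{lem:lower}. Translate the coordinate axes vertically by a multiple of $10R\sqrt{kn}$, and then rotate them about the new origin by a multiple of $10R\sqrt{k/n}$. For a small fixed $b'>0$, the lemma applies whenever the translation is at most $b'n$ and the angle is at most $b'$. This gives at least $c'n/k$ coordinate systems.

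The sets of lines corresponding to their squares $[-R,R]^2$ are disjoint. Indeed, different rotations give disjoint ranges of direction. For a fixed rotation, a nearly horizontal line cannot pass within $R\sqrt{kn}$ of two of the origins. The events $B$ are therefore independent, and each has probability at least $n^{-1+c}$. The probability that none occurs is at most $\exp(-c'n^c/\log n)$. Together with \eqref{eq:G}, this shows that $\P[M_n\ge\lambda n^3\log n]\to1$.
\end{proof}

The same union bound locates the busiest road. Since $\Lambda(s_o,s_o')\le\Lambda_*(s_o+s_o')^3$, any road attaining the maximum has $s_o+s_o'\to d$ in probability. After scaling by $1/n$, it therefore runs close to a diameter of $K$.

The freedom in the access rule lets us transfer the result to betweenness in the graph-theoretic sense.

\begin{cor}\label{cor:between}
Choose a geodesic for each unordered pair of junctions in $nK$. Let $B_n$ be the largest number of these geodesics containing any one edge that meets $nK$. Then $B_n/(n^3\log n)\to(\pi/4)^2\Lambda_*d^3$ in probability.
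\end{cor}
\begin{proof}
The network has length $\pi/2$ per unit area, and each line is crossed at unit rate, so junctions have intensity $\pi/4$. Tile the plane by squares of diameter $n^{1/5}$. With probability tending to one, every square within distance $n$ of $nK$ contains $\pi/4+o(1)$ junctions per unit area. To see this, divide the lines meeting a square into a large fixed number of small classes. The classes of two lines determine whether they cross in the square, apart from pairs of classes of arbitrarily small relative measure. The class counts are Poisson with means of order $n^{1/5}$, so they concentrate simultaneously in all the squares.

Cut each square into pieces of equal area, one for each of its junctions, and use that junction as the access point of the piece. Each pair of junctions then receives traffic $(4/\pi)^2+o(1)$. Let $K^-$ be a convex body in the interior of $K$, and let $K^+$ be a small convex neighbourhood of $K$. Up to factors $1+o(1)$, the quantity $(4/\pi)^2B_n$ lies between the maximum flows of the cities $nK^-$ and $nK^+$. Apply Theorem \ref{thm:max} to both, and let their diameters tend to $d$.
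\end{proof}

\section{Conclusion}\label{sec:conclusion}
Under shortest-path routing, a typical road of the Poissonian city carries flow of order $n^3$, with a limit law whose tail is exponential. The busiest road carries more by a factor of order $\log n$. One variational problem determines both the tail and the constant in the maximum. For a disc of radius $n$ the maximum is at most $(2+o(1))n^3\log n$, which is $\log n$ times the mean flow at the centre.

We have not evaluated $\Lambda_*$, beyond showing that $0<\Lambda_*\le\frac14$. It would be interesting to find its value and the shape of the optimal hole in \eqref{eq:Lambda}. It would also be interesting to decide whether $s=\frac12$ is the unique maximizer of $\Lambda(s,1-s)$, since the worst congestion would then occur at the midpoint of a diameter. Finally, our estimates are on the logarithmic scale, and they leave open the fluctuations of the maximum: does $M_n/n^3$, suitably centred, have a Gumbel limit?

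\end{document}
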